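\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bt}{\mathbf t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathcal Q_1}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of a translating bubble]{A short proof of global existence
and stability for a translating Hele-Shaw bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ye and Tanveer showed that a circular bubble driven through an unbounded
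Hele-Shaw cell is nonlinearly stable for every positive surface tension, and
that a wide channel carries a unique near-circular steady bubble, which is
stable under symmetric disturbances. We prove these results, in the same
Sobolev spaces, by one short argument.

The singular integral is the Hilbert transform plus an operator whose kernel
is the derivative of a logarithm in a Sobolev algebra on the two-torus. The
interface therefore obeys a semilinear equation with a smooth nonlinearity,
in which the walls enter through a regular parameter. A Fourier weight makes
the translation term small, and the contraction principle applies with a
diagonal semigroup. In the channel we identify the limit for every nearby
value of the area, which corrects the original statement.
\end{abstract}

\maketitle

\section{Introduction}

When a less viscous fluid pushes a more viscous one through a Hele-Shaw cell,
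a flat front is unstable \cite{ST}. A bubble carried along by a pressure
gradient presents such a front on its leading side, so it is not evident that
weak surface tension can keep it round. Tanveer and Saffman \cite{TS} found
that any positive surface tension makes the circular bubble linearly stable.
Without forcing, nonlinear stability of the circle goes back to Constantin
and Pugh \cite{CP}; see \cite{YT2} for two fluids and \cite{MW} for a recent
treatment of a drop by quasilinear parabolic theory. For the translating
bubble, with or without distant side walls, the nonlinear theorem is due to
Ye and Tanveer \cite{YT}.

Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS1} later treated the
closely related gravity-driven bubble for rough data. They condensed their
argument in \cite{GGPS2}, which is the shortest earlier proof of a theorem of
this type known to us. It uses polar coordinates with a moving pole,
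diagonalizes the linearized operator, and estimates the nonlinear terms and
the vortex sheet strength in Wiener spaces. It does not include walls, but it
reaches critical regularity, which we do not attempt. Three-dimensional
bubbles with equal viscosities are treated in \cite{GGHPS}.

This paper gives a short proof of the three theorems of \cite{YT}. In the
works on moving bubbles just cited, much of the effort goes into writing out
and estimating nonlinear remainders. We never write them out. The divided
difference of the interface lies in a Banach algebra of functions of two
variables, so its logarithm depends smoothly on the interface. This single
fact shows that the equation is semilinear with a smooth nonlinearity. The
linear term caused by translation is then made small by a change of norm and
counted as part of that nonlinearity. Existence, uniqueness, decay and the
steady state all follow from one Lipschitz bound, and the walls need no
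estimates of their own.

Several ingredients are borrowed. The angle--length variables and the
extraction of the Hilbert transform as leading term are due to Hou,
Lowengrub and Shelley \cite{HLS}. The use of closedness and area to eliminate
neutral modes, the linearized operator, and the idea of weighting the low
Fourier modes are in \cite{YT}, where the weight serves an energy inequality.
The logarithm of a divided difference is familiar as the generating function
of the Grunsky coefficients \cite[Ch.~3]{P}, and analytic dependence of the
Cauchy integral on the contour is known in Schauder spaces \cite{LP}. The
final contraction is the usual proof of linearized stability
\cite[\S5.1]{H}. No result of these works is assumed below.

\begin{definition}
For $2\pi$-periodic $f=\sum\hat f(k)e^{ik\alpha}$ put $\av f=\hat f(0)$ and
$\Q f=\sum_{|k|\ge2}\hat f(k)e^{ik\alpha}$. The space $H^s$ has the norm
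$\|f\|_s^2=\sum\max(1,|k|)^{2s}|\hat f(k)|^2$, and $\dot H^s$ consists of the
real $f\in H^s$ with $\Q f=f$. The Hilbert transform $\cH$ has kernel
$\frac1{2\pi}\cot\frac{\alpha-\alpha'}2$ and symbol $-i\operatorname{sgn}k$.
We write $\zeta=e^{i\alpha}$ and $\zeta'=e^{i\alpha'}$.
\end{definition}

\begin{note}\label{algebra}
The space $H^s(\mathbb T^n)$ is a Banach algebra of continuous functions when
$s>n/2$. A power series with positive radius of convergence therefore defines
a smooth map near $0$ in this space. Smooth always means $C^\infty$ in the
sense of Fr\'echet.
\end{note}

We take the boundary integral formulation of \cite{YT} as the statement of
the problem. A bubble of viscosity $\mu_2\ge0$ lies in a fluid of viscosity
$\mu_1>0$ in the channel $|y|<\pi/\beta$; the value $\beta=0$ means that
there are no walls. The surface tension is $\sigma>0$, and in the moving
frame the fluid at infinity has velocity $-(1+u_0)$. Put
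\[
a=\frac{\mu_1-\mu_2}{\mu_1+\mu_2}\in(-1,1],\qquad b=1+\frac{1-a}2\,u_0 .
\]
The interface $z=x+iy$ has length $L=2\pi\ell$ and is described by a real
periodic function $\theta$ through $z_\alpha=\ell\bt$, where
$\bt=ie^{i(\alpha+\theta)}$. It is a closed curve exactly when
\begin{equation}\label{closed}
\av{e^{i(\alpha+\theta)}}=0,
\end{equation}
and then its area is $V=\frac12\Im\int_0^{2\pi}\bar zz_\alpha\,d\alpha$. With
$z=z(\alpha)$ and $z'=z(\alpha')$, let
\begin{gather*}
\cC\gamma(\alpha)=\frac{z_\alpha(\alpha)}\pi\,\mathrm{PV}\!\int_0^{2\pi}
K(\alpha,\alpha')\gamma(\alpha')\,d\alpha',\\
K=\frac\beta4\coth\frac{\beta(z-z')}4-\frac\beta4\tanh\frac{\beta(z-\bar z')}4,
\end{gather*}
where $K=1/(z-z')$ if $\beta=0$. The interface moves by $z_t=(T+iU)\bt$. In
terms of the real vortex sheet strength $\gamma$, the equations are
\begin{gather}
\ell\theta_t=U_\alpha+T(1+\theta_\alpha),\qquad
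\ell_t=-\av{(1+\theta_\alpha)U},\tag{A.1}\\
\left\{\begin{aligned}
&\gamma+a\Im\cC\gamma=2\ell b\sin(\alpha+\theta)+\frac\sigma\ell\theta_{\alpha\alpha},\\
&U=\frac1{2\ell}\Re\cC\gamma+(1+u_0)\cos(\alpha+\theta),
\end{aligned}\right.\tag{A.2}\\
T_\alpha=(1+\theta_\alpha)U-\av{(1+\theta_\alpha)U},\qquad T(0,t)=0.\tag{A.3}
\end{gather}
When $\beta>0$ the kernel also involves the height of the bubble, which obeys
\begin{equation}\label{height}
y_t(0,t)=-U(0,t)\sin\theta(0,t).
\end{equation}

\begin{note}
In the notation of \cite{YT}, $\cC=\cH+\mathcal G[z]$. A solution is a path
$(\theta,L)$ of simple closed curves in the cell, continuous in
$H^r\times\mathbb R$, that satisfies the equations in the sense of
distributions. In particular, initial data $(\theta_0,L_0)$ always satisfy
\eqref{closed}. Constants may depend on $\sigma$, $r$ and $a$.
\end{note}

The main theorem concerns the cell without walls.

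\begin{theorem}\label{thm1}
Let $\sigma>0$, $r\ge3$ and $\beta=u_0=0$. There are $\epsilon,C>0$ such
that, whenever $\|\theta_0\|_r<\epsilon$ and $|L_0-2\pi|<\epsilon$, the
problem {\rm(A.1)--(A.3)} has a unique solution
$(\theta,L)\in C([0,\infty),H^r\times\mathbb R)$. Its area $V$ is constant,
and for some $c_\infty\in\mathbb R$,
\[
\|\theta(\cdot,t)-c_\infty\|_r+|L(t)-2\sqrt{\pi V}|
\le Ce^{-\sigma t}\|\Q\theta_0\|_r .
\]
In particular $\|\Q\theta\|_r$ and $|\hat\theta(\pm1;t)|$ decay
exponentially, and $\hat\theta(0;t)$ stays bounded.
\end{theorem}

A \emph{steady bubble} is a pair $(\theta,u_0)$ that satisfies
\eqref{closed} and $U\equiv0$. As in \cite[\S5]{YT}, it is normalized by
$L=2\pi$, $\av\theta=0$ and $y(0)=0$.

\begin{theorem}\label{thm2}
Let $\sigma>0$ and $r\ge3$. For every small $\epsilon>0$ there is
$\Upsilon>0$ such that, for $0\le\beta<\Upsilon$, exactly one steady bubble
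$(\theta^{(s)},u_0)$ has $\|\theta^{(s)}\|_r<\epsilon$ and $|u_0|<\epsilon$.
The function $\theta^{(s)}$ is odd, and with $C$ independent of $\epsilon$
and $\Upsilon$,
\[
\|\theta^{(s)}\|_r+|u_0|+\|\gamma^{(s)}-2\sin\alpha\|_{r-2}\le C\beta^2 .
\]
\end{theorem}

Let $V^{(s)}$ be the area of this bubble.

\begin{theorem}\label{thm3}
Let $\sigma>0$ and $r\ge3$. There are $\epsilon,\Upsilon,C>0$ with the
following property. Let $0<\beta<\Upsilon$, and take $(\theta^{(s)},u_0)$
from Theorem \ref{thm2}. Suppose that $\theta_0$ is odd, $y(0,0)=0$,
$\|\theta_0-\theta^{(s)}\|_r<\epsilon$ and $|L_0-2\pi|<\epsilon$. Then
{\rm(A.1)--(A.3)}, \eqref{height} has a unique solution
$(\theta,L)\in C([0,\infty),H^r\times\mathbb R)$ with $\theta$ odd. Its area
$V$ is constant, and
\[
\|\theta(\cdot,t)-\theta_V\|_r+|L(t)-L_V|\le Ce^{-\sigma t}\|\theta_0-\theta_V\|_r .
\]
Here $(\theta_V,L_V)$ is a symmetric bubble of area $V$ that translates
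rigidly along the channel. It depends only on $\beta$ and $V$, smoothly, and
it equals $(\theta^{(s)},2\pi)$ when $V=V^{(s)}$.
\end{theorem}

\begin{remark}
These are Theorems 1.13, 1.14 and 1.16 in the arXiv version of \cite{YT},
with one correction. The last of them is stated there with the limits
$\theta^{(s)}$ and $2\sqrt{\pi V}$ and with no condition on the area. Its
proof in \cite[\S6]{YT} assumes $V=V^{(s)}$ and arrives at the limits
$\theta^{(s)}$ and $2\pi$. Theorem \ref{thm3} contains that result and covers
the other areas as well. The appendix shows that the correction is necessary.
\end{remark}

In \S2 we reduce the problem to one equation for $\Q\theta$. In \S3 we show
that this equation is semilinear and compute its linearization. The
contraction is carried out in \S4, for all small $\beta$ at once, and gives
Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are deduced from it in
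\S5 and \S6.

\section{Reduction to one evolution equation}

\begin{prop}\label{slave}
There is a smooth function $\xi$, from a neighborhood of $0$ in $\dot H^r$ to
$\mathbb C$, with $\xi(0)=0$ and $\xi'(0)=0$, such that a small real
$\theta\in H^r$ of mean zero satisfies \eqref{closed} if and only if
\begin{equation}\label{thetav}
\theta=v+\xi(v)\zeta+\overline{\xi(v)\zeta},\qquad v=\Q\theta .
\end{equation}
\end{prop}

\begin{proof}
The smooth map
$(v,\xi)\mapsto\av{\exp i(\alpha+v+\xi\zeta+\overline{\xi\zeta})}$ vanishes at
the origin, and its derivative there is $(h,\eta)\mapsto i\bar\eta$. Apply
the implicit function theorem.
\end{proof}

\begin{definition}\label{attach}
Let $p=(\beta^2,u_0,V)$ and $p_0=(0,0,\pi)$. To $(v,p)$ near $(0,p_0)$ in
$\dot H^r\times\mathbb R^3$ we attach the function $\theta$ in
\eqref{thetav} and
\[
\omega(\alpha)=\int_0^\alpha\bt\,d\alpha',\qquad
\ell=\Big(\frac{2V}{\Im\int_0^{2\pi}\bar\omega\omega_\alpha\,d\alpha}\Big)^{1/2},
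\qquad z=\ell\omega .
\]
We determine $\gamma$, $U$, $T$ from (A.2)--(A.3) for this curve, and put
$T^\flat=T-\av{T(1+\theta_\alpha)}$.
\end{definition}

Thus $z$ is a closed curve of area $V$ with $z(0)=0$, and
$(\theta,\omega,\ell)\in H^r\times H^{r+1}\times\mathbb R$ is smooth in
$(v,p)$. Proposition \ref{smooth}, whose proof uses nothing further from this
section, shows that $U\in H^{r-2}$ and $T,T^\flat\in H^{r-1}$ are well defined
and smooth in $(v,p)$, and that $\av U=0$. The right sides of (A.1) and of
the next two equations are therefore continuous in $L^2$, so near the circle
their solutions are $C^1$ in time with values in $L^2$.

Replacing $T$ by $T^\flat$ keeps the mean of $\theta$ fixed. This leads to
the system
\begin{equation}
\ell\theta_t=U_\alpha+T^\flat(1+\theta_\alpha),\qquad
\ell_t=-\av{(1+\theta_\alpha)U},\qquad\av\theta=0,\tag{B.1}
\end{equation}
in which $U$ is always computed with $z(0)=0$. Projecting and changing the
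time variable gives
\begin{equation}
v_\tau=F(v,p):=\ell^2\Q\big(U_\alpha+T^\flat(1+\theta_\alpha)\big),
\qquad dt=\ell^3\,d\tau.\tag{B.2}
\end{equation}

\begin{lemma}\label{equiv}
Let $(\theta,\ell)$ be a continuous path near $(0,1)$ in $H^r\times\mathbb R$
that satisfies \eqref{closed} and $\av\theta=0$. It solves {\rm(B.1)} if and
only if its area $V$ is constant and $v=\Q\theta$ solves {\rm(B.2)}.
\end{lemma}

\begin{proof}
In either case $(\theta,\ell)$ is $C^1$ in $L^2\times\mathbb R$. For (B.2)
this follows by applying the implicit function theorem to \eqref{closed} in
the variables $(t,\xi)$, and then using the formula for $\ell$. Put
\[
E_1=\ell\theta_t-U_\alpha-T^\flat(1+\theta_\alpha),\qquad
E_2=\ell_t+\av{(1+\theta_\alpha)U}.
\]
From $z_\alpha=\ell\bt$ and (A.3) we get
\begin{equation}\label{defect}
z_{\alpha t}-\big((T^\flat+iU)\bt\big)_\alpha=(E_2+iE_1)\bt .
\end{equation}
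Taking the mean and using $\av\bt=0$ gives $\av{E_1\bt}=0$. Also
$\av{E_1}=0$, by the definition of $T^\flat$.

Equation (B.2) says that $\Q E_1=0$. In that case
$E_1=\eta\zeta+\overline{\eta\zeta}$ for some $\eta(t)$, and
\[
|\eta|=|\av{E_1\zeta(e^{i\theta}-1)}|\le2|\eta|\max|\theta| .
\]
Since $\theta$ is small, $\eta=0$. So $\Q E_1=0$ is equivalent to $E_1=0$.

If $E_1=0$, then \eqref{defect} gives
$z_t=(T^\flat+iU)\bt+E_2z/\ell$, up to a function of $t$ alone. Hence
\[
V_t=\Im\int_0^{2\pi}\bar z_tz_\alpha\,d\alpha
=-2\pi\ell\av U+\frac{2V}\ell E_2=\frac{2V}\ell E_2 ,
\]
and $E_2=0$ is equivalent to $V$ being constant.
\end{proof}

\begin{lemma}\label{gauge}
Let $\beta=0$. Write $\theta(\alpha,t)=\vartheta(\alpha+c(t),t)+c(t)$ with
$c=\av\theta$, and suppose that $(\vartheta,\ell)$ is near $(0,1)$. Then
$(\theta,\ell)$ solves {\rm(A.1)--(A.3)} if and only if $(\vartheta,\ell)$
solves {\rm(B.1)} and, with $T^\flat$ computed from $\vartheta$,
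\begin{equation}\label{ode}
\ell c_t=-T^\flat(c,t).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\theta$ and $\vartheta$ describe the same curve, with the
parameter shifted by $c$. Since $K=1/(z-z')$, the functions $\gamma$ and $U$
undergo the same shift, and the tangential velocity of $\theta$ is
$T^\flat(\alpha+c,t)-T^\flat(c,t)$. The equations for $\ell$ thus agree, and
the first equation of (A.1) becomes
\[
\ell\vartheta_t-U_\alpha-T^\flat(1+\vartheta_\alpha)
=-\big(\ell c_t+T^\flat(c,t)\big)(1+\vartheta_\alpha).
\]
Its mean is \eqref{ode}, and what remains is the first equation of (B.1).
\end{proof}

\section{Preliminary lemmas on the boundary integral}

\begin{lemma}\label{divided}
For $s\ge0$, the divided difference
\[
q[f](\alpha,\alpha')=\frac{f(\alpha)-f(\alpha')}{\zeta-\zeta'}
\]
is a bounded linear map from $H^{s+1/2}$ to $H^s(\mathbb T^2)$.
\end{lemma}

\begin{proof}
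We have $q[1]=0$ and
\begin{equation}\label{monomial}
q[\zeta^n]=\sum_{\substack{j+m=n-1\\ j,m\ge0}}\zeta^j\zeta'^m\quad(n>0),\qquad
q[\zeta^n]=-\sum_{\substack{j+m=n-1\\ j,m<0}}\zeta^j\zeta'^m\quad(n<0).
\end{equation}
Each sum has $|n|$ terms, all with $|j|,|m|\le|n|$, and no monomial occurs
for two values of $n$. Hence
$\|q[f]\|_{H^s(\mathbb T^2)}^2\le C\sum|n|^{2s+1}|\hat f(n)|^2$.
\end{proof}

Let $D$ be the Fourier multiplier $d(k)=\frac\sigma2|k|(k^2-1)$. The next
proposition replaces all the nonlinear estimates.

\begin{prop}\label{smooth}
For $(v,p)$ near $(0,p_0)$, the curve $z$ is simple and {\rm(A.2)} has a
unique solution $\gamma\in L^2$. The functions $\gamma,U\in H^{r-2}$ and
$T,T^\flat\in H^{r-1}$ are smooth in $(v,p)$, and $\av U=0$. Moreover
\[
F(v,p)=-Dv+R(v,p),
\]
where $R$ is smooth with values in $\dot H^{r-3/2}$.
\end{prop}

\begin{proof}
Define real power series $f_1$, $f_2$ by $f_1(w^2)=\log(w^{-1}\sinh w)$ and
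$f_2(w^2)=\log\cosh w$, and put
\begin{equation}\label{Phi}
\Phi=\log q[\omega]+f_1\Big(\frac{\beta^2(z-z')^2}{16}\Big)
-f_2\Big(\frac{\beta^2(z-\bar z')^2}{16}\Big).
\end{equation}
At $v=0$ we have $\omega=\zeta-1$ and $q[\omega]=1$. By Lemma \ref{divided}
and Note \ref{algebra}, $\Phi$ is a smooth function of $(v,p)$ with values in
$H^{r+1/2}(\mathbb T^2)$, and it vanishes at $(0,p_0)$. The formula makes
sense for either sign of the parameter $\beta^2$, so we may use a full
neighborhood of $p_0$. The curve is simple because $q[\omega]$ has no zero.

Define
\[
\cS\gamma(\alpha)=\frac1\pi\,\partial_\alpha\int_0^{2\pi}
\Phi(\alpha,\alpha')\gamma(\alpha')\,d\alpha' .
\]
The $j$th Fourier coefficient of $\cS\gamma$ is
$2ij\sum_m\hat\Phi(j,m)\hat\gamma(-m)$. By the Cauchy--Schwarz inequality,
\[
\|\cS\gamma\|_{r-1/2}\le C\|\Phi\|_{H^{r+1/2}(\mathbb T^2)}\|\gamma\|_0 .
\]
So the operator $\cS\colon L^2\to H^{r-1/2}$ is smooth in $(v,p)$ and
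vanishes at $(0,p_0)$.

Differentiating \eqref{Phi} gives
\[
z_\alpha K=\frac{i\zeta}{\zeta-\zeta'}+\Phi_\alpha
=\frac12\cot\frac{\alpha-\alpha'}2+\frac i2+\Phi_\alpha ,
\]
that is, $\cC\gamma=\cH\gamma+i\av\gamma+\cS\gamma$. By \eqref{closed}, the
mean of the first equation in (A.2) is $(1+a)\av\gamma=0$. Thus (A.2) is
equivalent to
\begin{equation}\label{gammaU}
\begin{aligned}
&\gamma+a\Im\cS\gamma=2\ell b\sin(\alpha+\theta)+\frac\sigma\ell\theta_{\alpha\alpha},\\
&U=\frac1{2\ell}(\cH\gamma+\Re\cS\gamma)+(1+u_0)\cos(\alpha+\theta).
\end{aligned}
\end{equation}
In particular $\av U=0$. A Neumann series inverts $I+a\Im\cS$ on real $L^2$,
so $\gamma\in L^2$ is unique and smooth in $(v,p)$. Then $\cS\gamma$ is smooth
in $H^{r-1/2}$, and by \eqref{gammaU} so are
\[
\gamma-\frac\sigma\ell\theta_{\alpha\alpha}\qquad\text{and}\qquad
U-\frac\sigma{2\ell^2}\cH\theta_{\alpha\alpha}.
\]
Since $H^{r-2}$ and $H^{r-1}$ are algebras, $T$, $T^\flat$ and
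$T^\flat(1+\theta_\alpha)$ are smooth in $H^{r-1}$. Therefore
$F-\frac\sigma2\cH v_{\alpha\alpha\alpha}$ is smooth in $\dot H^{r-3/2}$.
Finally, $\frac\sigma2\cH\partial_\alpha^3+D$ is the first order multiplier
$-\frac\sigma2|k|$.
\end{proof}

\begin{lemma}\label{linear}
If $v=0$ and $\beta=0$, then
\begin{equation}\label{circle}
\ell=\sqrt{V/\pi},\qquad\gamma=2\ell b\sin\alpha,\qquad
U=\tfrac12(1+a)u_0\cos\alpha,\qquad F=0 .
\end{equation}
The operator $B=\partial_vR(0,p_0)$ is given, for $k\ge2$, by
\[
\widehat{Bh}(k)=m(k)\hat h(k+1),\qquad
0<m(k)=(1+a)\frac{(k^2-1)(k+1)}{k(k+2)}\le2k .
\]
\end{lemma}

\begin{proof}
For $v=0$ and $\beta=0$ we have $\cS=0$, and \eqref{gammaU} gives $\gamma$
and $U$. Then $T^\flat=-U_\alpha$, so $F=0$.

Let a dot denote the derivative at $(0,p_0)$ in the direction
$h\in\dot H^r$. For $\beta=0$, the equations \eqref{gammaU} for
$g=\gamma/\ell$ and $U$ contain $\ell$ only in the term
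$\sigma\ell^{-2}\theta_{\alpha\alpha}$, so $\dot\ell$ does not contribute. We
have
\[
\dot\theta=h,\qquad\dot\omega_\alpha=-\zeta h,\qquad
\dot\Phi=q[\dot\omega]=\sum_{|n|\ge2}\frac{i\hat h(n)}{n+1}\,q[\zeta^{n+1}].
\]
The integral $\frac1\pi\int_0^{2\pi}\zeta'^m\,2\sin\alpha'\,d\alpha'$ equals
$\pm2i$ for $m=\pm1$ and vanishes otherwise. So \eqref{monomial} gives
\[
\psi:=\dot\cS(2\sin\alpha)
=-2i\sum_{k\ge1}\Big(\frac k{k+2}\,\hat h(k+1)\zeta^k
+\overline{\hat h(k+1)}\,\zeta^{-k}\Big).
\]
For $k\ge2$, the $k$th Fourier coefficients of $\Re\psi$ and $\Im\psi$ are
$\frac{2i}{k+2}\hat h(k+1)$ and $-\frac{2(k+1)}{k+2}\hat h(k+1)$. By
\eqref{gammaU},
\[
\dot g=\sigma h_{\alpha\alpha}+2h\cos\alpha-a\Im\psi,\qquad
\dot U=\tfrac12(\cH\dot g+\Re\psi)-h\sin\alpha .
\]
The terms in $\hat h(k-1)$ cancel, and the $k$th coefficient of $\dot U$ is
\[
i\Big(\frac\sigma2k^2\hat h(k)-(1+a)\frac{k+1}{k+2}\,\hat h(k+1)\Big).
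\]
Since $U=T^\flat=0$ at $(0,p_0)$, we have
$\dot F=\Q(\dot U_\alpha+\dot T^\flat)$ and $\dot T^\flat_\alpha=\dot U$.
Multiplying the last display by $ik+\frac1{ik}=i\frac{k^2-1}k$ gives
$-d(k)\hat h(k)+m(k)\hat h(k+1)$.
\end{proof}

\begin{lemma}\label{symmetry}
Let $Jf(\alpha)=-f(-\alpha)$. Then $F(Jv,p)=JF(v,p)$. If $v$ is odd, then
$\theta$ is odd and $T^\flat=T$.
\end{lemma}

\begin{proof}
The map $J$ preserves \eqref{closed}. So, by Proposition \ref{slave},
replacing $v$ by $Jv$ replaces $\theta$ by $J\theta$. It leaves $\ell$
unchanged, and turns $\omega$ and $\Phi$ into $\overline{\omega(-\alpha)}$ and
$\overline{\Phi(-\alpha,-\alpha')}$. The new operator $\cS$ therefore sends
$J\gamma$ to $\overline{\cS\gamma(-\alpha)}$. By \eqref{gammaU} and (A.3),
the functions $\gamma$, $U$, $T$, $T^\flat$ become $J\gamma$, $U(-\alpha)$,
$JT$, $JT^\flat$, which proves the first claim. If $v=Jv$, then $\theta$ and
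$T$ are odd, so $\av{T(1+\theta_\alpha)}=0$.
\end{proof}

\section{Global existence and the bubble without side walls ($\beta=0$)}

The argument costs nothing extra for general $p$ near $p_0$, so we set
$\beta=0$ only at the end. Put $\kappa=\sigma/8$. For $k\ge2$,
\begin{equation}\label{dk}
d(k)\ge\tfrac38\sigma k^3\ge2\sigma+\kappa k^3 .
\end{equation}

\subsection{The weighted norm}

\begin{definition}
Fix an integer $N\ge64/\kappa^2$. On $\dot H^s$ we use the equivalent norm
\[
\|h\|_{w,s}^2=\sum_{k\ge2}w(k)^2k^{2s}|\hat h(k)|^2,\qquad w(k)=N^{\min(k,N)}.
\]
\end{definition}

\begin{lemma}\label{lipschitz}
For every small $\delta>0$ there is a neighborhood $P$ of $p_0$ such that,
for $p\in P$ and $v_1,v_2$ in the ball
$\mathcal B=\{v\in\dot H^r:\|v\|_{w,r}\le\delta\}$,
\[
\|R(v_1,p)-R(v_2,p)\|_{w,r-3/2}\le\frac\kappa2\|v_1-v_2\|_{w,r},\qquad
\|R(0,p)\|_{w,r-3/2}\le\frac{\kappa\delta}8 .
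\]
\end{lemma}

\begin{proof}
By Lemma \ref{linear}, the weighted norm of
$B\colon\dot H^r\to\dot H^{r-3/2}$ is at most
\[
\sup_{k\ge2}\frac2{\sqrt k}\,\frac{w(k)}{w(k+1)}\le\frac2{\sqrt N}\le\frac\kappa4 ,
\]
because the ratio of the weights is $1/N$ for $k<N$ and $1$ for $k\ge N$. By
continuity, $\partial_vR$ has norm at most $\kappa/2$ near $(0,p_0)$. The
second bound follows from $R(0,p_0)=0$.
\end{proof}

We fix $\delta$ and $P$ so small that, on $\mathcal B\times P$, the results of
\S2 and \S3 apply, $\frac12\le\ell^3\le2$, and the smooth functions $\theta$,
$\ell$, $T^\flat$ are Lipschitz.

\subsection{Linear evolution}

\begin{lemma}\label{heat}
Let $h_0\in\dot H^r$ and $f\in C([0,S],\dot H^{r-3/2})$. The problem
$h_\tau=-Dh+f$, $h(0)=h_0$, has a unique solution in $C([0,S],\dot H^r)$, and
\[
\sup_\tau e^{2\sigma\tau}\|h(\tau)\|_{w,r}\le\|h_0\|_{w,r}
+\frac1\kappa\sup_\tau e^{2\sigma\tau}\|f(\tau)\|_{w,r-3/2}.
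\]
\end{lemma}

\begin{proof}
Solving mode by mode gives
$h(\tau)=e^{-\tau D}h_0+\int_0^\tau e^{-sD}f(\tau-s)\,ds$. By \eqref{dk}, the
first term has norm at most $e^{-2\sigma\tau}\|h_0\|_{w,r}$. Since
$x^{1/2}\le e^{x/2}$, we have for $k\ge2$
\[
e^{2\sigma s}k^{3/2}e^{-sd(k)}\le k^{3/2}e^{-\kappa k^3s}
\le(\kappa s)^{-1/2}e^{-4\kappa s}.
\]
The right side bounds the weighted norm of
$e^{2\sigma s}e^{-sD}\colon\dot H^{r-3/2}\to\dot H^r$, and its integral over
$s>0$ is $\sqrt\pi/(2\kappa)<1/\kappa$. This gives the estimate. Continuity
follows by dominated convergence.
\end{proof}

\subsection{The contraction and the proof of Theorem \ref{thm1}}

\begin{prop}\label{contract}
For $p\in P$, the map $F(\cdot,p)$ has exactly one zero $v_p$ in $\mathcal B$.
This zero is odd, is smooth in $p$, and vanishes when $\beta=0$. If
$\|v_0\|_{w,r}<\delta/8$, then {\rm(B.2)} has a unique solution
$v\in C([0,\infty),\dot H^r)$ with $v(0)=v_0$. It stays in the interior of
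$\mathcal B$, it is odd if $v_0$ is odd, and
\[
\|v(\tau)-v_p\|_{w,r}\le2e^{-2\sigma\tau}\|v_0-v_p\|_{w,r}.
\]
\end{prop}

\begin{proof}
By \eqref{dk}, $D^{-1}\colon\dot H^{r-3/2}\to\dot H^r$ has weighted norm at
most $1/\kappa$. By Lemma \ref{lipschitz}, $v\mapsto D^{-1}R(v,p)$ maps
$\mathcal B$ into itself with Lipschitz constant $\frac12$. Its fixed point
$v_p$ satisfies
\begin{equation}\label{vp}
\|v_p\|_{w,r}\le\frac2\kappa\|R(0,p)\|_{w,r-3/2}\le\frac\delta4 .
\end{equation}
It is smooth in $p$ by the implicit function theorem, and it vanishes for
$\beta=0$ by \eqref{circle}.

Put $h_0=v_0-v_p$, so that $\|h_0\|_{w,r}<3\delta/8$. Consider the complete
metric space of all $h\in C([0,\infty),\dot H^r)$ with
\[
\sup_\tau e^{2\sigma\tau}\|h(\tau)\|_{w,r}\le2\|h_0\|_{w,r},
\]
with the distance given by the norm on the left. For such $h$, the path
$v_p+h$ lies in the interior of $\mathcal B$. Send $h$ to the solution of the
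linear problem with initial value $h_0$ and $f=R(v_p+h,p)-R(v_p,p)$. By
Lemmas \ref{lipschitz} and \ref{heat}, this maps the space into itself with
Lipschitz constant $\frac12$. The fixed point gives the solution $v=v_p+h$
and the decay estimate.

A second solution that agrees with $v$ up to time $\tau_1\ge0$ stays in
$\mathcal B$ on some interval $[\tau_1,\tau_2]$. There the same two lemmas
bound the norm of the difference by half of itself, so the solutions still
agree. This proves uniqueness. Both statements about oddness follow from
uniqueness and Lemma \ref{symmetry}.
\end{proof}

A subscript $p$ will mark the quantities attached to $(v_p,p)$.

\begin{corollary}\label{global}
Let $\beta$, $|u_0|$, $\|\theta_0\|_r$ and $|L_0-2\pi|$ be small, with
$\av{\theta_0}=0$. Let $V$ be the initial area and $p=(\beta^2,u_0,V)$. Then
{\rm(B.1)} has a unique solution in $C([0,\infty),H^r\times\mathbb R)$. Its
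area is constant, $\theta$ is odd if $\theta_0$ is odd, and
\[
\|\theta-\theta_p\|_r+|\ell-\ell_p|+\|T^\flat-T^\flat_p\|_{r-1}
\le Ce^{-\sigma t}\|\Q(\theta_0-\theta_p)\|_r .
\]
\end{corollary}

\begin{proof}
For small data, $p\in P$ and $\|\Q\theta_0\|_{w,r}<\delta/8$. Apply
Proposition \ref{contract} and Lemma \ref{equiv}, noting that
$t/2\le\tau\le2t$. Any solution that agrees with this one up to some time
remains in the range of Lemma \ref{equiv} a little longer, so uniqueness
carries over as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $p=(0,0,V)$, so $\theta_p=0$, $\ell_p=\sqrt{V/\pi}$ and $T^\flat_p=0$ by
\eqref{circle}. Let $c_0=\av{\theta_0}$. Corollary \ref{global} gives a unique
solution $(\vartheta,\ell)$ of (B.1) with
$\vartheta(\alpha,0)=\theta_0(\alpha-c_0)-c_0$ and $2\pi\ell(0)=L_0$, and
\[
\|\vartheta\|_r+|L-2\sqrt{\pi V}|+\|T^\flat\|_{r-1}
\le Ce^{-\sigma t}\|\Q\theta_0\|_r .
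\]
Since $H^{r-1}\subset C^1$, the ordinary differential equation \eqref{ode}
has a unique global solution with $c(0)=c_0$. It satisfies
$|c_t|\le Ce^{-\sigma t}\|\Q\theta_0\|_r$, so $c$ tends to a limit $c_\infty$
at the same rate. By Lemma \ref{gauge}, $\theta=\vartheta(\alpha+c,t)+c$ is
the unique solution of (A.1)--(A.3). Finally,
$\|\theta-c_\infty\|_r\le\|\vartheta\|_r+|c-c_\infty|$.
\end{proof}

\section{The steady bubble between side walls ($\beta>0$)}

By Lemma \ref{equiv}, $(\theta_p,\ell_p)$ is a time-independent solution of
(B.1). By \eqref{defect}, its velocity $(T^\flat_p+iU_p)\bt_p$ does not depend
on $\alpha$. Since $v_p$ is odd, Lemma \ref{symmetry} gives $T^\flat_p(0)=0$
and $\bt_p(0)=i$. Hence
\begin{equation}\label{rigid}
(T^\flat_p+iU_p)\bt_p\equiv-U_p(0)\in\mathbb R .
\end{equation}
So each of these symmetric bubbles translates rigidly along the channel, and
$U_p\equiv0$ exactly when $U_p(0)=0$.

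\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(\theta,u_0)$ be a steady bubble with $\|\theta\|_r,|u_0|<\epsilon$, and
let $V$ be its area. For small $\epsilon$ and $\beta$, the point
$p=(\beta^2,u_0,V)$ is close to $p_0$, and $\Q\theta$ is a zero of
$F(\cdot,p)$ in $\mathcal B$. Hence $\theta=\theta_p$, which is odd, and
\begin{equation}\label{two}
\big(U_p(0),\ell_p\big)=(0,1).
\end{equation}
Conversely, by \eqref{rigid}, every solution of \eqref{two} gives a steady
bubble.

The left side of \eqref{two} is smooth in $p$. For $\beta=0$ it equals
$\big(\frac12(1+a)u_0,\sqrt{V/\pi}\big)$, by \eqref{circle}. Since $a>-1$, the
implicit function theorem gives a unique solution $(u_0,V)$ near $(0,\pi)$,
and this solution is smooth in $\beta^2$. Therefore
$(\theta^{(s)},u_0,\gamma^{(s)})\in H^r\times\mathbb R\times H^{r-2}$ is a
smooth function of $\beta^2$, with value $(0,0,2\sin\alpha)$ at $\beta=0$.
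This gives the bound $C\beta^2$. It remains to take $\Upsilon$ small enough
that $C\Upsilon^2<\epsilon$.
\end{proof}

\section{Symmetric evolution between side walls ($\beta>0$)}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\theta$ is odd, then $\av\theta=0$ and $\theta(0,t)=0$, so
\eqref{height} says that $y(0,t)=0$ for all $t$. Real translations do not
change $K$, and $T^\flat=T$ by Lemma \ref{symmetry}. For odd $\theta$ near
$0$, the problem (A.1)--(A.3), \eqref{height} is therefore the same as (B.1).

By Theorem \ref{thm2}, Corollary \ref{global} applies when $\epsilon$ and
$\Upsilon$ are small. It gives existence, uniqueness and the decay estimate,
with $(\theta_V,L_V)=(\theta_p,2\pi\ell_p)$ and $p=(\beta^2,u_0,V)$. This
bubble is smooth in $p$ and translates rigidly by \eqref{rigid}. When
$V=V^{(s)}$, it is the steady bubble constructed in \S5.
\end{proof}

\section{Appendix: dependence of the limit on the area}

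This calculation justifies the remark after Theorem \ref{thm3} and is not
used in the proofs. Let $u_0=O(\beta^2)$ be as in Theorem \ref{thm2}, and put
$\rho=\sqrt{V/\pi}$. We show that, uniformly for $V$ near $\pi$, the
coefficient of $\sin3\alpha$ in $\theta_V$ is
\begin{equation}\label{third}
\frac{(1+a)\rho^6\beta^4}{1080\,\sigma}+O(\beta^6).
\end{equation}

At $v=0$ we have $z=\rho(\zeta-1)$, so $\cS\gamma$ contains only positive
powers of $\zeta$. Hence $\Re\cS\gamma=-\cH\Im\cS\gamma$, and \eqref{gammaU}
gives $\Q U=\frac{1+a}{2\rho}\Q\Re\cS\gamma$. Also $\av\gamma=0$ and
$\gamma=2\rho\sin\alpha+O(\beta^2)$. Now
\[
f_1(x)=\frac x6-\frac{x^2}{180}+\cdots,\qquad
f_2(x)=\frac x2-\frac{x^2}{12}+\cdots .
\]
The terms of order $\beta^2$ in $\Phi$ contribute only a multiple of $\zeta$
to $\cS\gamma$. The terms of order $\beta^4$ that pair with $\sin\alpha'$ are
$(\beta\rho/4)^4\zeta^3(\zeta'/45-\bar\zeta'/3)$. Thus
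\[
\Q\cS\gamma=-\frac{\rho^5\beta^4}{120}\zeta^3+O(\beta^6),\qquad
R(0,p)=\frac{(1+a)\rho^6\beta^4}{90}\sin3\alpha+O(\beta^6).
\]
By \eqref{vp}, $v_p=O(\beta^4)$. The computation in Lemma \ref{linear}, with
$\sigma/\rho^2$ in place of $\sigma$, gives $\partial_vR=\rho^2B$ at $v=0$,
$\beta=u_0=0$. Therefore $(D-\rho^2B)v_p=R(0,p)+O(\beta^6)$. We invert
$D-\rho^2B$ by a Neumann series. Since $B$ lowers frequencies and
$d(3)=12\sigma$, we obtain \eqref{third}.

For small $\beta>0$, then, the limiting bubble is not a circle, and the
isoperimetric inequality gives $L_V>2\sqrt{\pi V}$. Moreover, take
$\theta_0=\theta^{(s)}$ and a fixed $L_0\ne2\pi$ near $2\pi$. As $\beta\to0$
we have $\rho\to L_0/2\pi\ne1$ and $V^{(s)}\to\pi$. So \eqref{third} shows
that $\theta_V\ne\theta^{(s)}$ for small $\beta>0$.

\end{document}
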